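\documentclass{amsart}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fil}{\mathrm{Fil}}

\begin{document}

\title{A bound for the power of $\pi$ in Ramanujan-like series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a hypergeometric motive of Ramanujan type and rank $2k+1$ can have a Tate class only if $k=O(s^2\log^2 2s)$, where $s$ counts the primes that divide a denominator of the parameters or ramify in the field of the argument. The bound is independent of the height of the argument. Under the period conjecture, it follows that for a fixed set of such primes only finitely many hypergeometric sequences give Ramanujan-like series for powers of $1/\pi$.
\end{abstract}

\maketitle

\section{Ramanujan-like series}

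Let $k\ge1$ and $n=2k+1$. Let $\alpha_1,\dots,\alpha_n$ be rational numbers in $(0,1)$, among which all reduced fractions with the same denominator occur equally often. We write $M$ for their least common denominator, which is even. A \emph{Ramanujan-like series} is an identity
\begin{equation}\label{series}
\sum_{m=0}^{\infty}A_mP(m)z^m=\frac{c}{\pi^k},\qquad
A_m=\frac{(\alpha_1)_m\cdots(\alpha_n)_m}{m!^{\,n}},
\end{equation}
with $P\in\overline\Q[x]$, $c,z\in\overline\Q^{\times}$ and $|z|<1$.

Ramanujan's series \cite{Ra} have $k=1$. Guillera \cite{Gu} obtained the first ones with $k=2$ by the WZ-method, for instance
$$\sum_{m=0}^{\infty}\frac{(-1)^m}{2^{20m}}\binom{2m}{m}^5(820m^2+180m+13)=\frac{128}{\pi^2}.$$
Gourevich found one with $k=3$, Cullen and Zhao found two with $k=4$, and Au \cite{Au} proved all three. The survey \cite{CG} lists none with $k\ge5$, and the denominators of its parameters involve only the primes $2$, $3$ and $5$. We ask whether the list can go on for ever.

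The sum in \eqref{series} is a period. For $t\ne0,1$ we consider the smooth affine variety and the regular form
$$X_t:\ \prod_{i=1}^n(1-y_i^M)=t,\qquad
\omega=\prod_{i=1}^n y_i^{-M\alpha_i}\,\frac{dx_i}{x_i}\Big/\frac{dt}{t},\qquad x_i=1-y_i^M.$$
For $|t|<1$, the integral of $\omega$ over the cycle $\gamma$ given by $|x_i|=|t|^{1/n}$, $y_i=(1-x_i)^{1/M}$ is $(2\pi i)^{2k}\sum A_mt^m$. So, with $\theta=t\,d/dt$, identity \eqref{series} says that
$$\int_\gamma P(\theta)\omega\Big|_{t=z}=(2i)^kc\,(2\pi i)^k .$$
We call the series \emph{geometric} if this equality holds in the algebra of formal periods over $\overline\Q$, whose relations are linearity, change of variables and Stokes' formula \cite[Chapter 13]{HM}. The period conjecture of Kontsevich and Zagier \cite{KZ} states that this algebra embeds in $\mathbb C$. It implies that every Ramanujan-like series is geometric.

\begin{theorem}\label{main}
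There is an absolute constant $C$ such that every geometric Ramanujan-like series satisfies
$$k\le C\,(s\log 2s)^2,$$
where $s$ is the number of primes that divide $M$ or ramify in $\Q(z)$.
\end{theorem}

For each $k$ there are finitely many sequences $A_m$. Hence, under the period conjecture, only finitely many of them give a series \eqref{series} with $s$ below a given bound. For example, for large $k$ there is no series with rational $z$ whose parameters involve only the primes $2$, $3$, $5$, and none based on $((2k+2)m)!/m!^{2k+2}$.

The passage from numerical to geometric identities remains conjectural, and we do not reach the bound $k\le4$ suggested by the known examples. For rational $z$ one has trivially $n\ge\sum_{p\mid M,\,p>2}(p-1)\gg s^2\log s$. Thus, for large $k$, the only parameters left open are those for which $M$ has almost as many prime factors as it can.

We deduce Theorem \ref{main} from an unconditional local statement. The group $\mu_M^n\rtimes S_n$ acts on $X_t$, and $\mu_M^n$ acts on $\omega$ by a character $\chi$. The $\chi$-part $H_t$ of $H^{n-1}(X_t)$ is the multiplicative convolution of $n$ nontrivial Kummer sheaves in $1-x$. By Katz \cite[Theorems 5.3.1 and 8.4.2]{Ka}, it is an irreducible local system of rank $n$ and coincides with its compactly supported version. So it is pure of weight $2k$. The period over $\gamma$ is annihilated by
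$$L=\theta^n-t(\theta+\alpha_1)\cdots(\theta+\alpha_n).$$
By irreducibility $L\omega=0$, and $\omega,\theta\omega,\dots,\theta^{n-1}\omega$ is a basis of $H_t$.

The form $\omega$ has logarithmic poles at infinity, so Griffiths transversality gives $\theta^i\omega\in\Fil^{2k-i}$. As $\bar\chi$ is a permutation of $\chi$, the Hodge numbers of $H_t$ are symmetric. Therefore
\begin{equation}\label{hodge}
\Fil^{k+1}H_t=\langle\omega,\dots,\theta^{k-1}\omega\rangle,\qquad
\dim \Fil^kH_t/\Fil^{k+1}H_t=1 .
\end{equation}
Let $V_t$ be the sum of the eigenspaces for all the permutations of $\chi$. It is a self-dual motive of weight $2k$ over $\Q(t)$, with rational coefficients. A \emph{Tate class} is a nonzero vector with finite Galois orbit in the $p$-adic realization of $V_t(k)$.

\begin{theorem}\label{local}
There is an absolute constant $k_0$ with the following property. Let $k\ge k_0$, and let $p\nmid M$ be a prime with
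\begin{equation}\label{window}
\tfrac{11}{2}\,p^2\le n\le\tfrac{13}{2}\,p^2 .
\end{equation}
If $z\ne0,1$ lies in a finite unramified extension $K_0$ of $\Q_p$, then $V_z$ has no Tate class over $K_0$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Formal periods are the functions on a torsor under Nori's motivic Galois group \cite[\S13.1]{HM}. If \eqref{series} is geometric, a matrix coefficient of $V_z(k)$ is therefore a nonzero constant, and the trivial representation is a subquotient of $V_z(k)$. Pure Nori motives are semisimple \cite[\S10.2]{HM}, so $V_z(k)$ contains the trivial motive over some number field. This gives a Tate class for every $p$. If $k\ge k_0$, then by Theorem \ref{local} every prime satisfying \eqref{window} divides $M$ or ramifies in $\Q(z)$. The prime number theorem gives $s\gg\sqrt k/\log k$.
\end{proof}

The same bound follows whenever $V_z$ has a Tate class for every $p$, for example one given by an algebraic cycle or an absolute Hodge class. This includes the divergent series, with $|z|>1$.

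Demb\'el\'e, Panchishkin, Voight and Zudilin \cite{DPVZ} found Tate factors experimentally in the motives of Guillera's series, and Kerr \cite{Ke} studies the identities that come from Hodge classes. Zudilin's supercongruences \cite{Zu} are the expected trace of such factors at large primes. The use of Frobenius on residue discs to control special fibres follows the idea of Lawrence and Venkatesh \cite{LV}. Here we take a prime of size about $\sqrt k$ and exclude all the fibres, including those with bad reduction.

\section{The Frobenius operator}

Let $p\nmid M$. From now on $|\cdot|$ is the $p$-adic absolute value and $v_p(p)=1$. We write Dwork's Frobenius structure as a differential operator, in the manner of \cite{BV}; see also \cite{Ked}. We put
$$h=\frac{p-1}{2},\qquad N_a=\#\{i:\ \alpha_i<a/p\}\quad(0\le a<p).$$
The symmetry $\alpha\mapsto1-\alpha$ gives $\sum\alpha_i=n/2$ and $N_a+N_{p-a}=n$ for $0<a<p$. In particular $N_a>k$ for $a>h$.

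For a positive integer $r$ let
$$g_r(y)=\prod_{0<b<r,\ p\nmid b}\Big(1+\frac yb\Big).$$
If $r'\equiv r\pmod{p^{2j}}$, then modulo $p^j$ the quotient $g_{r'}/g_r$ is the $p^j$-th power of an element of $1+y\Z_p[[y]]$. So $g_r$ extends, coefficient by coefficient, to a continuous function of $r\in\Z_p$. We define
$$w_a(y)=\prod_{i=1}^n g_{\alpha_i}(y)\,\frac{(\alpha_i+y)_a}{(1+y)_a}\qquad(0\le a\le p).$$
We have $\alpha_i=p\alpha_i'-\lfloor p\alpha_i'\rfloor$, where the $\alpha_i'$ are a permutation of the $\alpha_i$. Hence, for $a<p$,
\begin{equation}\label{factor}
w_a(y)=(\text{a unit of }\Z_p[[y]])\cdot\prod_{\alpha_i<a/p}(y+p\alpha_i).
\end{equation}
Let $r=pr'-e$ with $0\le e<p$, and let $0<b<p$. Modulo $p$, the factor $1-y/b$ occurs in $g_r$ exactly $r'-1$ times if $e\ge b$, and $r'$ times otherwise. By continuity,
\begin{equation}\label{w0}
w_0(y)\equiv\prod_{b=1}^{p-1}\Big(1-\frac yb\Big)^{N_b-n/2}\pmod p,
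\end{equation}
with exponents in $\Z_p$. Induction on $a$ then gives, for the reductions modulo $p$,
\begin{equation}\label{dlog}
\frac{w_a'(y)}{w_a(y)}=\frac{n}{2y}+\sum_{b=0}^{p-1}\frac{N_b-n/2}{a+y-b}\qquad(0\le a<p).
\end{equation}
Finally, the formula
$$\frac{g_r(y+p)}{g_r(y)}=\prod_{0\le b<p,\ p\nmid r+b}(y+r+b)\Big/\prod_{0<b<p}(y+b)$$
yields
\begin{equation}\label{shift}
(y+p)^nw_p(y)=w_0(y+p)\prod_{i=1}^n(y+p\alpha_i).
\end{equation}

Our operator is
$$(\Phi f)(t)=\sum_{a=0}^{p-1}t^a\,\big(w_a(p\theta)f\big)(t^p).$$
On $f=t^x$ the expression $L\Phi f$ telescopes, and \eqref{shift} gives the operator identity
$$(L\Phi f)(t)=p^n\big(w_0(p\theta)Lf\big)(t^p).$$
If $Lf=0$, then $\theta^lf$ is a combination of $f,\dots,\theta^{n-1}f$ whose coefficients are polynomials over $\Z_p$ of degree at most $l$ in $t/(1-t)$. So $\Phi$ converges on solutions wherever $|t^p/(1-t^p)|<p$, and sends them to solutions.

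The solutions at $t=0$ are the coefficients of $1,x,\dots,x^{n-1}$ in
$$F_x(t)=\sum_{m\ge0}\prod_{i=1}^n\frac{(\alpha_i+x)_m}{(1+x)_m}\,t^{m+x}.$$
Comparing leading terms, we get
\begin{equation}\label{mum}
\Phi F_x\equiv w_0(px)F_{px}\pmod{x^n}.
\end{equation}
Thus $\Phi$ is an overconvergent Frobenius structure for $L$. Its eigenvalues at $t=0$ are $1,p,\dots,p^{2k}$, and their mean valuation is $k$.

\section{The eigenfunction}

Let $K_0/\Q_p$ be finite and unramified, with Frobenius $\sigma$, and let $z\in K_0\setminus\{0,1\}$. We put
$$q=t^{1/M},\qquad (1-t)^{1/M},\qquad t^{-1/M}\qquad\text{or}\qquad t-z,$$
according as $z$ reduces to $0$, $1$, $\infty$ or another point. After an unramified enlargement of $K_0$, we may assume that it contains $\mu_M$ and that $q(z)$ is an element of $K_0$ times a power of $p^{1/M}$. We write $f^\sigma$ for the conjugate of a function $f$ by $\sigma$.

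\begin{proposition}\label{eigen}
Suppose that $p\nmid M$ and that $V_z$ has a Tate class. Then $L$ has a nonzero solution $f\in K_0[[q]]$, convergent for $|q|<1$, such that
\begin{equation}\label{eig}
\Phi f^\sigma=\varepsilon p^kf
\end{equation}
for a unit $\varepsilon$, and
\begin{equation}\label{zero}
(\theta^if)(z)=0\qquad(0\le i<k).
\end{equation}
If $z$ reduces to $1$, equation \eqref{eig} is meant on an annulus $\rho<|q|<1$.
\end{proposition}

\begin{proof}
We first construct a model. Give $(\mathbb P^1)^n$ over $\Z_p$ the logarithmic structure of the divisors $y_i^M=1$ and $y_i=\infty$. Subdividing its cones along the hyperplane $\operatorname{ord}t=0$ makes $t=\prod x_i$ a proper morphism to $\mathbb P^1$. The form $dx_i/x_i$ generates the logarithmic differentials of the $i$-th factor away from $y_i=0$. So this morphism is log smooth over $(\mathbb P^1,0+\infty)$ away from the origin.

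At the origin $1-t=\sum y_i^M+\cdots$. One blow-up turns the fibre $t=1$ there into a relative normal crossings divisor with multiplicities $1$ and $M$. We obtain a proper log smooth family over $(\mathbb P^1,0+1+\infty)$. Its saturated pull-back to the Fermat curve, with coordinates $t^{1/M}$ and $(1-t)^{1/M}$, has reduced fibres, and hence is of Cartier type. The construction is equivariant under $\mu_M^n\rtimes S_n$.

We use the following comparison theorems for such a family. Its logarithmic de Rham cohomology is its log crystalline cohomology. After inverting $p$, it carries a horizontal Frobenius isomorphism $\varphi$, compatible with base change \cite[\S6]{Kato}, \cite[\S2]{HK}. The Hyodo--Kato cohomology of a fibre is the space of horizontal sections on its residue disc, with coefficients in $K_0[[q]][\log q]$. The kernel of the monodromy operator consists of the sections without logarithms, and the Hyodo--Kato isomorphism is evaluation at the point (\cite[\S5]{HK}; compare \cite{CI}). Finally, the $p$-adic cohomology of $X_z$ is semistable over $K=K_0(p^{1/M})$, and its filtered module $D_{\mathrm{st}}$ is this space with the Hodge filtration (\cite{Ts}; for open varieties, \cite{Be} and \cite[\S3]{NN}).

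By self-duality, the space $W$ of linear forms on $V_z(k)$ with finite Galois orbit is nonzero. Over $K$ it is semistable with finite image, hence unramified. It therefore gives a $\varphi$-stable subspace $D\subset D_{\mathrm{st}}(V_z)^\vee$, killed by monodromy, with all slopes and Hodge weights equal to $-k$. The elements of $D\otimes K$ vanish on $\Fil^{k+1}$, and no nonzero one vanishes on $\Fil^k$. As $D$ is stable under $\mu_M^n\rtimes S_n$, formula \eqref{hodge} shows that its component dual to $H_z$ is a line $K_0\xi$. We put $f(t)=\langle\xi,\omega(t)\rangle$. This is a nonzero solution without logarithms, and it satisfies \eqref{zero}.

Frobenius replaces $\chi$ by $\chi^p$, which is a permutation of $\chi$. Composing $\varphi$ with a permutation of the variables, we get a Frobenius structure $\varphi'$ on the solutions of $L$ that preserves $K_0f$. It is overconvergent, because it extends logarithmically to the whole Fermat curve. It has the same slopes as $\varphi$, since permutations commute with $\varphi$ and have finite order. Its slope on $f$ is thus $-k$. By weak admissibility and Hodge symmetry, its mean slope on every residue disc is also $-k$.

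The operator $L$ is irreducible and regular, its exponents lie in $\Z_{(p)}$, and its singular points are distinct modulo $p$. Under these conditions Dwork proved that an overconvergent Frobenius structure is unique up to a constant (\cite{Dw}, \cite[\S2.3]{Ked}). So $f\mapsto\Phi f^\sigma$ is a constant multiple of $\varphi'$. By \eqref{mum} this constant has valuation $2k$, and \eqref{eig} follows.
\end{proof}

If $|z|<1$, then $f$ is a multiple of $F_0$. As $\Phi F_0=F_0$, this contradicts \eqref{eig}. The next three sections give a contradiction for all the other values of $z$.

We assume \eqref{window} from now on, and let $k\to\infty$. All estimates are uniform in the $\alpha_i$, $K_0$ and $z$. A denominator $d$ of the parameters accounts for at least $\phi(d)$ of them, and $d\ll\phi(d)\log\log n$. Hence the distinct denominators have sum at most $k^{1+o(1)}$, and their number is at most $k^{1/2+o(1)}$. Fewer than $d/p$ fractions with denominator $d$ lie in $(0,1/p)$, so that also
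\begin{equation}\label{N1}
N_1\le k^{1/2+o(1)}.
\end{equation}

\section{First case: $p$ divides the denominator}

Let $v=-v_p(z)\ge1$. We write $f=\sum_xc(x)t^{-x}$, where $x$ runs over the numbers $\alpha_i+m$ with $m\ge0$, and we put
$$\eta(x)=v_p\big(c(x)z^{-x}\big)=v_p(c(x))+vx .$$
This tends to infinity with $x$, so it has a minimum at some $x_0$. Let $T=k^{3/4}$ and
$$S=\{x:\ v(x-x_0)\in\Z,\ \ \eta(x)\le\eta(x_0)+T\}.$$
We shall prove that
\begin{equation}\label{claim}
\#S\le k,\qquad \sum_{x\in S\setminus\{x_0\}}v_p(x-x_0)\le T .
\end{equation}
This is enough. Indeed, by \eqref{zero} we have $\sum_xg(x)c(x)z^{-x}=0$ for all $g\in\Z_p[x]$ of degree less than $k$. The numbers $p^{j/M}$, $0\le j<M$, are linearly independent over $K_0$. So the sum still vanishes when restricted to $v(x-x_0)\in\Z$. But for $g(x)=\prod_{x'\in S\setminus\{x_0\}}(x-x')$, its term at $x_0$ has strictly smaller valuation than all the others.

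Equation \eqref{eig} says that $\varepsilon p^kc(px-a)=w_a(-px)\,\sigma c(x)$ for $0\le a<p$. With $x'=px-a$, formula \eqref{factor} gives
\begin{equation}\label{step}
\eta(x')=\eta(x)+v(x'-x)+N_a-k+\sum_{\alpha_i<a/p}v_p(x-\alpha_i).
\end{equation}
Every exponent $x'$ arises in this way, with $a\equiv-x'\pmod p$. Since $\eta(x)\ge\eta(x_0)$, every $x'\in S$ satisfies
\begin{equation}\label{size}
\frac{p-1}{p}\,vx'\le k-N_a+T+\frac{va}{p}.
\end{equation}

Suppose first that $v\le0.9\,k$. For fixed $a$, the positive numbers $vx'$ with $x'\in S$ differ by multiples of $p$. As $N_a>k$ for $a>h$, inequality \eqref{size} gives
$$\#S\le p+\frac1{p-1}\Big((h+1)k+pT+\frac{(p-1)v}{2}\Big)=\frac{k+v}{2}+o(k)<k .$$
It also shows that the integers $v(x-x_0)$, for $x\in S$, lie in $[-2k,2k]$. So the sum in \eqref{claim} is at most $2v_p((2k)!)\le T$.

Suppose now that $v>0.9\,k$. Then \eqref{size}, applied separately to $a\le h$ and $a>h$, gives $x'<2$. So $S$ is contained in the set $E$ of all the numbers $\alpha_i$ and $\alpha_i+1$. A nonzero difference of two elements of $E$ has numerator at most $k^{2+o(1)}<p^5$. A residue class modulo $p$ contains at most $2d/p+1$ elements of $E$ with denominator $d$. Summing over the denominators, we get for every $x'\in E$
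$$\sum_{x\in E\setminus\{x'\}}v_p(x-x')\le k^{1/2+o(1)}.$$
This proves the second part of \eqref{claim}. Summing it over $x'=\alpha_1,\dots,\alpha_n$, we see also that
$$\delta(x)=\sum_{i:\ \alpha_i\ne x}v_p(x-\alpha_i)$$
is at most $T$ for all but $o(k)$ elements $x$ of $E$.

The equation $Lf=0$ reads $c(x+1)\prod_i(x+1-\alpha_i)=x^nc(x)$. Hence
$$\eta(\alpha+1)\ge\eta(\alpha)+v-\delta(\alpha+1)$$
for every parameter $\alpha$, and only $o(k)$ elements of $S$ exceed $1$.

It remains to count $S_0=S\cap(0,1)$. The map $\kappa(\alpha)=p\alpha-\lfloor p\alpha\rfloor$ permutes the distinct parameters. Let $j=1$ or $2$, and suppose that $\alpha,\kappa^j\alpha\in S_0$ and $\delta(\alpha),\delta(\kappa\alpha)\le T$. Applying \eqref{step} $j$ times, we find
$$(p^j-1)\,v\alpha=C_b+O(T),$$
where $C_b$ depends on $\alpha$ only through $b=\lfloor p^j\alpha\rfloor$. The numbers $v\alpha$ differ by integers, so each of the $p^j$ values of $b$ allows at most $1+O(T/p^j)$ values of $\alpha$. Therefore
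$$\#(S_0\cap\kappa^jS_0)\le p^j+o(k)\qquad(j=1,2).$$
The union of $S_0$, $\kappa S_0$ and $\kappa^2S_0$ has at most $n$ elements, so that
$$3\,\#S_0\le n+p^2+o(k)\le\tfrac{26}{11}\,k+o(k).$$
Thus $\#S<k$ for large $k$, and \eqref{claim} is proved.

\section{Second case: nonzero Fermat quotient}

From now on $z$ is a unit. We define its Fermat quotient $\lambda$, an integer of $K_0$, by
$$\sigma^{-1}(z^p)=z\,e^{p\lambda}.$$
We begin with some preparations that serve both remaining cases.

\begin{lemma}\label{moments}
There is a nonzero solution $f$ of \eqref{eig}, analytic on $|t-z|<1$, for which the numbers $m_i=(\theta^if)(z)$ and $\beta_i=p^{i-k}m_i$ satisfy one of the following conditions:
\begin{itemize}
\item[(a)] $\beta_i=0$ for all $i<k$;
\item[(b)] $p\mid\lambda$, and $|\beta_i|<|\beta_{k-1}|$ for all $i<k-1$.
\end{itemize}
\end{lemma}

\begin{proof}
If $z\not\equiv1\pmod p$, Proposition \ref{eigen} gives (a). Let $z\equiv1\pmod p$. The exponents of $L$ at $1$ are $0,1,\dots,n-2$ and $k-\frac12$. So the solution in Proposition \ref{eigen} is $f_0+f_1$, with $f_0\in K_0[[1-t]]$ and $f_1\in(1-t)^{1/2}K_0[[1-t]]$. The operator $\Phi$ preserves this decomposition on the annulus. Hence $f_0$ satisfies \eqref{eig} there, and so on the whole disc. If $f_1=0$ we have (a).

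Suppose that $f_1\ne0$. Stirling's formula gives a formal expansion
$$\prod_{i=1}^n\frac{\Gamma(x+\alpha_i)}{\Gamma(x+1)}\sim\sum_{j\ge0}b_jx^{-k-1/2-j},\qquad b_0=1 .$$
Here $b_j\in\Z_p$. Indeed, the coefficients of $x^{1-\alpha}\Gamma(x+\alpha)/\Gamma(x+1)$ are polynomials in $\alpha$ that take integer values at the positive integers.

Put $u=\log t$. The formal Laplace transform $u^{r-1}/\Gamma(r)\mapsto x^{-r}$ turns $\theta$ into multiplication by $x$, and $t$ into the shift $x\mapsto x-1$. So it turns $L$ into the recurrence satisfied by this quotient of gamma functions. It follows that, up to a common nonzero constant,
$$\theta^{k-1-r}f_1=u^{1/2}\sum_{j\ge0}b_j\,\frac{u^{r+j}}{(3/2)_{r+j}}\qquad(0\le r<k).$$
We have $v_p((3/2)_m)\le v_p((2m+1)!)\le m/2$, because $p\ge5$. Hence $(\theta^{k-1}f_1)(z)\ne0$. By \eqref{zero}, this number equals $-(\theta^{k-1}f_0)(z)\in K_0$. So $f_0\ne0$ and $(1-z)^{1/2}\in K_0$, which forces $v_p(1-z)\ge2$ and $p\mid\lambda$. The expansion now gives
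$$|(\theta^{k-1-r}f_1)(z)|<|p^r(\theta^{k-1}f_1)(z)|\qquad(1\le r<k).$$
By \eqref{zero} the same inequalities hold for $f_0$, which therefore satisfies (b).
\end{proof}

We take $f$ as in the lemma. The $m_i$ are bounded, by Cauchy's estimates on a disc of radius between $|p|^{1/(p-1)}$ and $1$, because $\theta^i$ is an integer combination of the operators $t^j(d/dt)^j$. We normalize so that $\max|m_i|=1$, and define a linear form on polynomials by $\mu(x^i)=m_i$. The series
$$B(u)=p^{-k}f(ze^{pu})=\sum_{i\ge0}\beta_i\frac{u^i}{i!}$$
converges for $|u|<R=p^{(p-2)/(p-1)}$, and there $|B(u)|\le p^k$. Let $\nu_l=B^{(l)}(\lambda)$. These numbers tend to $0$.

Applying $g(\theta)$ to \eqref{eig} and setting $t=z$, we get for every polynomial $g$
\begin{equation}\label{key}
\varepsilon\,\mu(g)=\sum_{l\ge0}\sigma(\nu_l)\,[y^l]\,G_g(y),\qquad
G_g(y)=\sum_{a=0}^{p-1}z^aw_a(y)\,g(a+y),
\end{equation}
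where $[y^l]$ is the coefficient of $y^l$. By the Chinese remainder theorem, an integral $g$ can be chosen so as to prescribe any finite number of coefficients of $G_g$ modulo $p$. Hence \eqref{key} implies $\max|\nu_l|=1$.

Now suppose that $\lambda$ is a unit, so that (a) holds. Let $J$ be the largest index with $|\nu_J|=1$. Let $J'$ be the smallest index at which $|\nu_l/l!|$ is maximal. Then $v_p(J'!)\ge v_p(J!)$, and so $J'>J-p$.

The function $B$ has $J'$ zeros in $|u-\lambda|<1$ and at least $k$ zeros at $u=0$. Its norm on the closed unit disc is at least $1$. Its Newton polygon therefore gives $R^{\,k+J'}\le p^k$, that is, $J'\le k/(p-2)$. Thus
$$J+1\le\frac{k}{p-2}+p\le k .$$
By \eqref{factor}, the terms with $a>h$ do not contribute to \eqref{key} modulo $p$. So the reduction of $\mu$ vanishes on all the multiples of $\prod_{a=0}^h(x-a)^{J+1}$. This polynomial has degree at most
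$$\frac{p+1}{2}\Big(\frac{k}{p-2}+p\Big)=\frac k2+\frac{p^2}{2}+o(k)<k .$$
But $\mu$ vanishes also on all the polynomials of degree less than $k$. Hence $\mu\equiv0\pmod p$, contrary to our normalization.

\section{Third case: zero Fermat quotient}

Finally, let $p\mid\lambda$. From $\nu_l=\sum_j\beta_{l+j}\lambda^j/j!$ we get $\max|\beta_l|=1$ and $\nu_l\equiv\beta_l\pmod p$. In both cases of Lemma \ref{moments} it follows that $m_i\equiv0$ for $i<k$, and that $\nu_l\equiv0$ unless $l=k-1$ or $k$.

We now work over the residue field. For polynomials $\psi(y)$ and $g(x)$ we put
$$\langle\psi,g\rangle=[y^k]\,\psi(y)G_g(y).$$
Again only the terms with $a\le h$ contribute. Let $I_j$ be the space of the $\psi$ with $\langle\psi,g\rangle=0$ whenever $\deg g<k-jp$. By \eqref{key}, the space $I_0$ contains a nonzero polynomial $\psi_0$ of degree at most $1$.

Let
$$Y(y)=y^p-y,\qquad \partial=\frac{d}{dy}-\frac1{2y}.$$
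Since $Y(a+y)=Y(y)$, we have $YI_j\subset I_{j+1}$. The derivative of
$$y^{-k-1}\psi(y)\,w_a(y)\,(Yg)(a+y)$$
has residue zero. By \eqref{dlog} and $n/2-k-1=-1/2$, this gives
$$\langle Y\partial\psi,\,g\rangle=-\Big\langle\psi,\ (Yg)'+Yg\sum_{b=0}^{p-1}\frac{N_b-n/2}{x-b}\Big\rangle .$$
The last argument is a polynomial of degree less than $\deg g+p$. Hence $Y\partial I_j\subset I_{j+1}$. From $Y\partial(Y^i\psi)=Y^{i+1}\partial\psi-iY^i\psi$ we get $Y^i\partial^i\psi_0\in I_i$, and therefore
$$Y^{h+1}\partial^i\psi_0\in I_{h+1}\qquad(0\le i\le h+1).$$

We have $\partial y^m=(m-\frac12)y^{m-1}$, and for $-h\le m\le1$ this vanishes only when $m=-h$. So $\partial$ acts as a single nilpotent Jordan block on the span of $y,1,y^{-1},\dots,y^{-h}$. The span of the $\partial^i\psi_0$ thus contains $1,y^{-1},\dots,y^{-h}$. With $\psi_1=Y^{h+1}y^{-h}$ we conclude that
$$y^i\psi_1\in I_{h+1}\qquad(0\le i\le h).$$

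These relations isolate the term $a=0$. Write
$$\prod_{b=1}^h(x-y-b)=\sum_{i=0}^hy^iq_i(x),\qquad \deg q_i\le h .$$
At $x=a+y$ this product is zero for $1\le a\le h$, and is a nonzero constant for $a=0$. Let $d=(h+1)p+h$, so that $d<p^2$. For $\deg g<k-d$ we obtain
$$0=\sum_{i=0}^h\langle y^i\psi_1,\,q_ig\rangle=(-1)^hh!\;[y^k]\,\psi_1(y)w_0(y)g(y).$$
So the coefficients of $y^l$ in $\psi_1w_0$ vanish for $d<l\le k$. As $\psi_1=\pm y(1-y^{p-1})^{h+1}$, formula \eqref{w0} gives a polynomial $Q$ of degree less than $p^2$ with
\begin{equation}\label{approx}
\prod_{b=1}^{p-1}\Big(1-\frac yb\Big)^{e_b}\equiv Q(y)\pmod{y^k},\qquad e_b=N_b-\frac n2+h+1\in\Z_p .
\end{equation}

This determines the first two $p$-adic digits of each $e_b$. Indeed,
$$(1-y^{p-1})\Big(Q'-Q\sum_{b=1}^{p-1}\frac{e_b}{y-b}\Big)$$
is a polynomial of degree at most $\deg Q+p-2$ and is divisible by $y^{k-1}$, so it is zero. Let $o_b$ be the multiplicity of $b$ as a root of $Q$, and let $d_b\in[0,p-1]$ be the residue of $e_b$ modulo $p$. Then $o_b\equiv d_b\pmod p$, and
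$$Q(y)=Q_1(y^p)\prod_b\Big(1-\frac yb\Big)^{d_b},\qquad
\prod_b\Big(1-\frac yb\Big)^{(e_b-d_b)/p}\equiv Q_1(y)\pmod{y^{\lceil k/p\rceil}}$$
for a polynomial $Q_1$ of degree less than $p$. Since $k/p\ge2p$, the same argument applies to $Q_1$. We get
$$o_b\equiv e_b\pmod{p^2}.$$

Now $e_1+e_{p-1}=p+1$ and $0\le o_1+o_{p-1}<p^2$, so that $o_1\le p+1$. The number
$$2(o_1-e_1)=n-2N_1-(p+1)+2o_1$$
is an odd integer divisible by $p^2$. By \eqref{N1} it equals $n+o(p^2)$, and by \eqref{window} it lies strictly between $5p^2$ and $7p^2$ for large $k$. There is no such integer. This completes the proof of Theorem \ref{local}.

\end{document}
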